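# Gaussian interpolation at Riesz-basis sequences: a correction and a short proof of Hamm's error estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamm's main theorem on Gaussian interpolation at a scaled Riesz-basis sequence bounds the $L_2$ error by $Ch^k\|g^{(k)}\|_{L_2}$. As printed, this inequality is false for every sequence, every $k$ and every $h$. It becomes true after adding a term of order $e^{-\pi^2/(4h^2)}\|g\|_{L_2}$, and this order is sharp. We give a short, self-contained proof of the corrected theorem, with the original hypotheses and the original rate $h^k$. The proof writes interpolation as an orthogonality relation and tests it against two functions.

## 1. Introduction

Write $\|\cdot\|$ for the norm of $L_2(\mathbb R)$ and $\|\cdot\|_S$ for the norm of $L_2(S)$. For an integer $k\ge1$ and $g\in W_2^k(\mathbb R)$, put $|g|_k=\|g^{(k)}\|$.

A strictly increasing real sequence $X=(x_j)_{j\in\mathbb Z}$ is a *Riesz-basis sequence*, with constant $B$, if the functions $e^{-ix_j\xi}$ are complete in $L_2[-\pi,\pi]$ and

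$$
B^{-1}\|a\|_{\ell_2}\le\Big\|\sum_j a_je^{-ix_j\xi}\Big\|_{[-\pi,\pi]}\le B\|a\|_{\ell_2}\qquad(a\in\ell_2).
$$

For $0<h\le1$ let

$$
V_h=\Big\{\sum_j a_je^{-(x-hx_j)^2}:a\in\ell_2\Big\}.
$$

The Gaussian interpolant $I_hg$ is the element of $V_h$ that agrees with $g$ on $hX$. It is denoted $I^{hX}(g)$ in [H].

### Previous results

Schlumprecht and Sivakumar [SS] proved that Gaussian interpolants at a Riesz-basis sequence recover bandlimited functions as the Gaussian flattens. They built on the spline results of Lyubarskii and Madych [LM]. Ledford [L] extended this to other kernels.

For $X=\mathbb Z$, Hangelbroek, Madych, Narcowich and Ward [HMNW] proved $\|g-I_hg\|\le Ch^k\|g\|_{W_2^k}$, with the full Sobolev norm. They also treated $L_p$ and lattices in higher dimensions.

For general $X$, the main theorem of Hamm [H, Theorem 3.4] asserts that

$$
\|g-I_hg\|\le Ch^k|g|_k\qquad(g\in W_2^k,\ 0<h\le1),\tag{H}
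$$

with $C$ depending only on $k$ and $X$. The argument has three parts:

1. It estimates an auxiliary bandlimited interpolant, using divided differences, spline theorems of Golomb and de Boor, and a construction of Madych.
2. It derives Sobolev stability of $I_h$ from an operator identity of [SS].
3. It applies the Madych–Potter inequality for functions with many zeros.

I know of no other argument for this rate at general Riesz-basis sequences, and of no earlier correction.

### What is new

**The literal statement (H) cannot be proved, because it is false** (Theorem 2). The following theorem replaces it.

**Theorem 1.** *Let $X$ be a Riesz-basis sequence with constant $B$, and put $C_X=(1+\pi^2B^4/4)^2$. Let $k\ge1$ and $0<h\le1$. Every $g\in W_2^k$ has a unique interpolant $I_hg\in V_h$, and*

$$
\|g-I_hg\|\le C_X\Big((h/\pi)^k|g|_k+e^{k/2}e^{-\pi^2/(4h^2)}\|g\|\Big).\tag{1}
$$

*In particular,*

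$$
\|g-I_hg\|\le C_X(h/\pi)^k\Big(|g|_k+(2k)^{k/2}\|g\|\Big).\tag{2}
$$

The last term of (1) can never be dropped, and in general its order cannot be improved.

**Theorem 2.**

*(a) For every Riesz-basis sequence $X$, every $k\ge1$ and every fixed $h\in(0,1]$, no constant $C$ makes (H) true for all $g\in W_2^k$.*

*(b) There is a Riesz-basis sequence with the following property. If, for some $k\ge1$, $h\in(0,1]$ and $C<\infty$,*

$$
\|g-I_hg\|\le C|g|_k+\varepsilon\|g\|\qquad\text{for all }g\in W_2^k,
$$

*then $\varepsilon\ge\frac1{31}e^{-\pi^2/(4h^2)}$.*

Theorem 1 also recovers (H) on every class of functions on which (H) is true.

**Corollary 3.** *Fix $X$ and $k$.*

*(a) For each $g\in W_2^k$, (H) holds with $C=2\pi^{-k}C_X$ for all $h$ below a threshold depending on $g$.*

*(b) For a set $\mathcal G\subset W_2^k$, the following are equivalent:*

- *(i) (H) holds on $\mathcal G$ for one value of $h$, with some constant;*
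- *(ii) $\|g\|\le L|g|_k$ on $\mathcal G$ for some $L$;*
- *(iii) (H) holds on $\mathcal G$ for all $h\in(0,1]$, with one constant.*

Section 2 contains the whole proof of Theorem 1, including existence of the interpolant. It uses basic properties of the Fourier transform, Cauchy–Schwarz and the Riesz representation theorem. None of the three parts listed above is needed. Nor do we use separation of the nodes or known results on Gaussian matrices. The order $k$ enters only through a final pointwise inequality.

**Credit for ideas.** Extending a function beyond the base interval by its nonharmonic Fourier series, and exploiting positivity of the kernel's transform, come from [LM, SS, L]. For bandlimited $g$, a bound of the type (10) below underlies the convergence proofs in [SS, L]. Matching Fourier transforms on the base interval is standard for shift-invariant spaces (cf. [BDR]). Our first test follows the pattern of Céa's lemma. Exponentially small saturation errors are familiar in Gaussian approximation [MS].

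## 2. Proof of Theorem 1

We use the unitary Fourier transform. Put

$$
\sigma=\frac\pi h,\qquad T=[-\sigma,\sigma],\qquad \rho(\xi)=\frac{|\xi|}\sigma,\qquad w(\xi)=e^{(\sigma^2-\xi^2)/4},\qquad K=\frac{\pi B^2}2.
$$

We need one fact from calculus: for $r>0$, the function $t^re^{-t^2/4}$ increases on $[0,\sqrt{2r}]$ and decreases afterwards. Clearly $w\ge1$ on $T$. Since $\sigma>2$, the case $r=2$ gives $w\le\rho^{-2}$ on $T^c=\mathbb R\setminus T$.

### Step 1. Exponential sums

Let $\mathcal E$ be the space of sums $D(\xi)=\sum_jd_je^{-ihx_j\xi}$ with $d\in\ell_2$. Translating $D$ multiplies its coefficients by unimodular numbers. So the rescaled Riesz inequalities show that the series converges in $L_2$ on every translate of $T$, and

$$
B^{-2}\|D\|_T\le\|D\|_{T+t}\le B^2\|D\|_T\qquad(t\in\mathbb R).\tag{3}
$$

By the basis property, *every function in $L_2(T)$ is the restriction of exactly one element of $\mathcal E$.* Thus $\mathcal E$ is a Hilbert space under $\|\cdot\|_T$, and finite sums are dense in it.

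For $n\ne0$ we have $\rho\ge2|n|-1$ on $T+2n\sigma$. Since $\sum_{n\ne0}(2|n|-1)^{-2}=\pi^2/4$, (3) gives $\|D/\rho\|_{T^c}\le K\|D\|_T$. By Cauchy–Schwarz and by $w\le\rho^{-2}$, respectively,

$$
\int_{T^c}|F\overline D|\le K\|\rho F\|_{T^c}\|D\|_T,\tag{4}
$$

$$
\|\rho wD\|_{T^c}\le K\|D\|_T,\tag{5}
$$

for every $D\in\mathcal E$ and every $F$ with $\rho F\in L_2(T^c)$.

### Step 2. Interpolation is orthogonality

The transform of $e^{-(x-hx_j)^2}$ is $c\,w(\xi)e^{-ihx_j\xi}$, with $c>0$ independent of $j$. By (5), the series defining elements of $V_h$ converge in $W_2^1$, hence uniformly. Their transforms are exactly the functions $wA$ with $A\in\mathcal E$.

For $f\in W_2^1$, the functional $D\mapsto\int_{\mathbb R}\hat f\,\overline D$ is continuous on $\mathcal E$ by (4). By Fourier inversion, its value at $e^{-ihx_j\xi}$ is $\sqrt{2\pi}f(hx_j)$. Hence the element of $V_h$ with transform $wA$ interpolates $g$ if and only if $E=\hat g-wA$ satisfies

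$$
\int_{\mathbb R}E\,\overline D=0\qquad\text{for all }D\in\mathcal E.\tag{6}
$$

The form $\int_{\mathbb R}wA\overline D$ is bounded on $\mathcal E$ by (4) and (5), and $\int_{\mathbb R}w|A|^2\ge\|A\|_T^2$. It is therefore an equivalent inner product, and the Riesz representation theorem gives exactly one $A$ satisfying (6). So $I_hg$ exists and is unique, and $\|g-I_hg\|=\|E\|$.

### Step 3. Two test functions

Choose $P\in\mathcal E$ with $P=\hat g/w$ on $T$. Put $R=\hat g-wP$ and $D=P-A$. Then

$$
E=R+wD,\qquad R=0\ \text{ on }T.
$$

*First test (6) with $D$.* By (4),

$$
\|D\|_T^2\le\int_{\mathbb R}w|D|^2=-\int_{T^c}R\,\overline D\le K\|\rho R\|_{T^c}\|D\|_T.
$$

So $\|D\|_T\le K\|\rho R\|_{T^c}$, and (5) gives

$$
\|\rho E\|_{T^c}\le\|\rho R\|_{T^c}+K\|D\|_T\le(1+K^2)\|\rho R\|_{T^c}.\tag{7}
$$

*Next test (6) with the $U\in\mathcal E$ that equals $E$ on $T$.* By (4),

$$
\|E\|_T^2=-\int_{T^c}E\,\overline U\le K\|\rho E\|_{T^c}\|E\|_T.
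$$

So $\|E\|_T\le K\|\rho E\|_{T^c}$. Since $\rho\ge1$ on $T^c$,

$$
\|E\|\le(1+K^2)^{1/2}\|\rho E\|_{T^c}.\tag{8}
$$

Define $m=1/w$ on $T$ and $m=\rho$ on $T^c$. Applying (5) to $P$, and then Cauchy–Schwarz in $\mathbb R^2$, gives

$$
\|\rho R\|_{T^c}\le\|\rho\hat g\|_{T^c}+K\|\hat g/w\|_T\le(1+K^2)^{1/2}\|m\hat g\|.\tag{9}
$$

Combining (8), (7) and (9), we obtain

$$
\|g-I_hg\|\le(1+K^2)^2\|m\hat g\|=C_X\|m\hat g\|.\tag{10}
$$

### Step 4. The rate

We have $m\le\rho^k+e^{k/2}e^{-\sigma^2/4}$ everywhere, as three cases show.

- On $T^c$, $m=\rho\le\rho^k$.
- If $\xi\in T$ and $|\xi|\ge\sqrt{2k}$, the calculus fact gives $|\xi|^ke^{-\xi^2/4}\ge\sigma^ke^{-\sigma^2/4}$. This says $m\le\rho^k$.
- If $\xi\in T$ and $|\xi|<\sqrt{2k}$, then $m=e^{(\xi^2-\sigma^2)/4}\le e^{k/2}e^{-\sigma^2/4}$.

Since $\|\rho^k\hat g\|=\sigma^{-k}|g|_k$, (10) yields (1). The calculus fact also gives $\sigma^ke^{-\sigma^2/4}\le(2k)^{k/2}e^{-k/2}$, so (2) follows from (1). ∎

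## 3. The correction is necessary and sharp

### Proof of Theorem 2(a)

Every element of $V_h$ has a fixed fraction of its norm at high frequencies. Indeed, let $s\in V_h$ and write $\hat s=wA$. By (3), and because $w\ge w(3\sigma)$ on $T+2\sigma=[\sigma,3\sigma]$,

$$
\|\hat s\|_T\le w(0)\|A\|_T\le B^2w(0)\|A\|_{T+2\sigma}\le M\|\hat s\|_{T^c},\qquad M=B^2e^{9\sigma^2/4}.
$$

Hence $\|s\|\le(1+M)\|\hat s\|_{T^c}$. For $g\in W_2^k$ we also have

$$
\|\hat s\|_{T^c}\le\|g-s\|+\|\hat g\|_{T^c}\le\|g-s\|+\sigma^{-k}|g|_k.
$$

Since $\|g\|\le\|g-s\|+\|s\|$, it follows that

$$
\|g\|\le(2+M)\big(\|g-s\|+\sigma^{-k}|g|_k\big)\qquad(g\in W_2^k,\ s\in V_h).\tag{11}
$$

If (H) held for this $h$, then (11) with $s=I_hg$ would give $\|g\|\le L|g|_k$ on all of $W_2^k$, for some $L$. But the functions $g_N(x)=e^{-x^2/N^2}$ satisfy

$$
\frac{\|g_N\|}{|g_N|_k}=N^k\frac{\|g_1\|}{|g_1|_k}\longrightarrow\infty\qquad(N\to\infty).
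$$

This is a contradiction. ∎

Because (11) holds for every $s\in V_h$, even best approximation from $V_h$ fails to satisfy (H).

### Proof of Theorem 2(b)

Kadec's theorem [K] says that a real sequence with $\sup_j|x_j-j|<1/4$ is a Riesz-basis sequence. Take $x_j=j$ for even $j$ and $x_j=j+1/5$ for odd $j$.

Each number $u_j=e^{-i\pi x_j}$ equals either $1$ or $z=-e^{-i\pi/5}$. In both cases $u_j+z/u_j=1+z$. Since $h\sigma=\pi$, every $A\in\mathcal E$ therefore satisfies

$$
A(\xi+\sigma)+zA(\xi-\sigma)=(1+z)A(\xi)\quad\text{a.e.}\tag{12}
$$

Here $|1+z|=2\sin(\pi/10)>1/2$.

Let $0<\delta\le h$, and let $g\ne0$ be an $L_2$ function with $\hat g$ supported in $J=[-\delta,\delta]$. Write $E=\hat g-wA$ for the transform of $g-I_hg$. On $J\pm\sigma$ we have $\hat g=0$ and

$$
w\ge w(\sigma+h)=e^{-(2\pi+h^2)/4}\ge e^{-2}.
$$

Thus $\|A\|_{J\pm\sigma}\le e^2\|E\|$, and (12) gives $\|A\|_J\le4e^2\|E\|$. Consequently

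$$
\|g\|=\|\hat g\|_J\le\|E\|+w(0)\|A\|_J\le31\,e^{\sigma^2/4}\|E\|.
$$

Since $|g|_k\le\delta^k\|g\|$, the assumed estimate gives $\|E\|\le(C\delta^k+\varepsilon)\|g\|$. Hence $1\le31e^{\sigma^2/4}(C\delta^k+\varepsilon)$. Let $\delta\to0$. ∎

### Proof of Corollary 3

For (a), a nonzero $g\in W_2^k$ has $|g|_k>0$, and $e^{-\pi^2/(4h^2)}=o(h^k)$. So the second term of (1) is at most the first once $h$ is small.

For (b), (i) implies (ii) by (11), (ii) implies (iii) by (2), and (iii) trivially implies (i). ∎

## 4. Two remarks

**Where the argument of [H] fails.** Section 5 of [H] uses operators $A_\ell$ that extend $\psi\in L_2[-\pi,\pi]$ by its nonharmonic Fourier series and then translate by $2\pi\ell$. The proof of Lemma 5.2 there, and the periodization in the proof of Theorem 3.2, use the identity

$$
A_\ell\big((i\,\cdot)^k\psi\big)(t)=\big(i(t+2\pi\ell)\big)^kA_\ell(\psi)(t).
$$

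Extension does not commute with multiplication by $\xi^k$, so this identity is false. For $X=\mathbb Z$, every $A_\ell$ is the identity operator, and the formula would say $t^k=(t+2\pi\ell)^k$. The argument of [H] as written therefore does not establish the full-norm estimate (2) either.

**Derivatives.** The same proof gives corrected forms of [H, Corollaries 3.3 and 3.5]. Let $0\le l\le k$. On $T$ we have $\rho^l\le1$. On $T^c$,

$$
\rho^{l+1}w\le\rho^{k+1}e^{-\pi^2(\rho^2-1)/4}\le c_k,
$$

with $c_k$ depending only on $k$. Using $\|A/\rho\|_{T^c}\le K\|A\|_T$, we get

$$
\sigma^{-l}|g-I_hg|_l=\|\rho^lE\|\le\|E\|_T+\|\rho^k\hat g\|+c_kK\|A\|_T.
$$

Step 3 shows that

$$
\|A\|_T\le\|P\|_T+\|D\|_T\le\big(1+K\sqrt{1+K^2}\big)\|m\hat g\|.
$$

Together with (10) and Step 4, this gives

$$
|g-I_hg|_l\le Ch^{-l}\Big(h^k|g|_k+e^{-\pi^2/(4h^2)}\|g\|\Big)\le C'h^{k-l}\|g\|_{W_2^k},
$$

where $C$ and $C'$ depend only on $k$ and $B$. In particular, the operators $I_h$, $0<h\le1$, are uniformly bounded on $W_2^k$.
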